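\documentclass[notitlepage,12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Morphisms between Grassmannians]{On morphisms between Grassmannians
in characteristic $0$ and the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Morphisms between Grassmannians are scarce. Paranjape and Srinivas \cite{PS}
proved that a finite surjective one is an isomorphism unless its target is a
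projective space. Naldi, Occhetta and Tondelli \cite{NO,OT} studied morphisms
between Grassmannians of subspaces of one fixed vector space. Ramadoss
\cite{R} found restrictions that persist however large the target is.

Let $G(r,n)$ be the Grassmannian of $r$-dimensional quotients of an
$n$-dimensional space over a field of characteristic $0$. Let $Q$ be its
universal quotient bundle, and let $Q'$ denote that of the target of a
morphism $f$. Can $f:G(r,n)\to G(r-1,M)$ satisfy $f^*\ch_l(Q')=\ch_l(Q)$ for
some $l\geq2$? Can $f:G(r,n)\to G(r,M)$ satisfy $f^*[Q']=\psi^p[Q]$, where
$\psi^p$ is an Adams operation with $p\geq 2$? Ramadoss answered the first
question negatively for infinitely many $r$ and large $n$, and the second for
$r\geq2$ and $n\geq2r+1$. We give a short proof of these results, in the
following stronger form. Chow groups have rational coefficients throughout.

\begin{theorem}\label{low}
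Let $r\geq2$, $l\geq2$ and $n\geq2r^2+l$. If $V$ is a vector bundle of rank
less than $r$ on $G(r,n)$, then $\ch_l(V)$ is a rational multiple of
$c_1(Q)^l$.
\end{theorem}

\begin{cor}\label{mor}
Let $r,l,n$ be as in Theorem \ref{low}.
\begin{enumerate}
\item[(a)] For every $M$ and every morphism $f:G(r,n)\to G(r-1,M)$, the class
$f^*\ch_l(Q')$ is a multiple of $c_1(Q)^l$, and it differs from $\ch_l(Q)$.
\item[(b)] Let $F_d\CH^l\subset\CH^l(G(r,n))$ be the span of the classes
$\ch_l(V)$, for $V$ of rank at most $d$. Then
$F_{r-1}\CH^l=\Q\,c_1(Q)^l\subsetneq F_r\CH^l$.
\end{enumerate}
\end{cor}

\begin{theorem}\label{small}
If $V$ is a vector bundle of rank $2$ on $G(3,6)$, for instance $f^*Q'$ for a
morphism $f:G(3,6)\to G(2,M)$, then $\ch_2(V)$ is a rational multiple of
$c_1(Q)^2$.
\end{theorem}

\begin{theorem}\label{adams}
Let $r\geq2$, $n\geq r+2$ and $p\geq2$. Then $\psi^p[Q]\in K(G(r,n))$ is not
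the class of a vector bundle. In particular, no morphism
$f:G(r,n)\to G(r,M)$ satisfies $f^*[Q']=\psi^p[Q]$.
\end{theorem}

These statements contain all the nonexistence theorems of \cite{R}, which we
number as in its first version. (A morphism to $G(d,\infty)$ factors through
some $G(d,M)$.) Corollary \ref{mor} gives Theorems 1, 2 and 4 there for every
$r\geq2$ rather than for infinitely many, as the first of the closing problems
of \cite{R} asks. The hypotheses $n>Cr^2+r$, with $C=l$, and $n>7r^2+r+2$,
with $l=2$, both imply ours. The condition $l\geq2$ is needed in (b), since
line bundles span $\CH^1$. Theorem \ref{small} gives Theorem 5 of \cite{R},
which was obtained by computer. Theorem \ref{adams} gives Theorems 3 and 8,
and its range is optimal. We do not treat Theorems 6 and 7 of \cite{R}, which
are structural results on the big Chern classes and on Hodge cohomology.

The only earlier proof we know is that of \cite{R}. It works with the big
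Chern classes in $H^k(X,\Omega^{\otimes k})$, due to Kapranov \cite{K2} and
Nori. It computes them by Bott's theorem and Koszul resolutions, separates
their Adams weights by Eulerian idempotents, and produces relations among them
by dimension counts and character theory in the group algebra of $S_k$.

Our proof stays inside the ordinary cohomology ring. The bundle $\End Q$ acts
on the tangent bundle of $G(r,n)$, so the curvature $\Theta$ of \emph{any}
bundle $V$ splits into an $r\times r$ array of forms $\Theta_{ij}$. Traces of
products of these forms depend only on $[V]$, and a single formula (Lemma
\ref{formula}) evaluates them. The Cayley--Hamilton theorem for $\ad\Theta$
then gives Theorems \ref{low} and \ref{small}, and the Cayley--Hamilton
theorem for $\Theta$ gives Theorem \ref{adams}.

The plan of detecting rank through relations among traces of the Atiyah class
is Ramadoss's, and our classes are contractions of the big Chern classes. The
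additivity argument in Lemma \ref{additive} is the differential form version
of an argument of Nori reported in \cite{R}. That Cayley--Hamilton is the
source of the trace identities of matrices is a principle due to Procesi
\cite{P} and Razmyslov \cite{Ra}. No result of these papers is used in the
proofs.

\section{The characteristic classes $N_w$}

\subsection{Standard facts about $G(r,n)$}

Put $G=G(r,n)$ and $m=n-r$. Let $S$ be the universal subbundle, so that
$T_G=\Hom(S,Q)$, and let $x_1,\dots,x_r$ be the Chern roots of $Q$. Besides
Chern--Weil theory we need two facts.

\begin{enumerate}
\item[(A)] The Schur polynomials $s_\mu(x_1,\dots,x_r)$ with $\mu_1\leq m$
give a basis of $\CH^*(G)$, and those with $\mu_1>m$ give $0$
\cite[Chapter 14]{F}. The former span the symmetric polynomials of degree at
most $m$ in each variable. So such a polynomial vanishes in $\CH^*(G)$ only if
it is identically zero.
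\item[(B)] The Schur functors of $Q$ indexed by the same partitions form a
basis of $K(G)$ \cite{K1}. In particular, every class in $K(G)$ has the form
$\chi(Q)=\sum n_\rho[\rho(Q)]$ for some virtual representation
$\chi=\sum n_\rho\,\rho$ of $\GL_r$.
\end{enumerate}

A vector bundle on $G$ is defined over a finitely generated field, which
embeds in $\C$. By (A) and (B), field extensions change neither $\CH^*(G)$ nor
$K(G)$. We therefore work over $\C$, and we identify $\CH^*(G)\otimes\C$ with
the Dolbeault cohomology ring $H=\bigoplus_kH^{k,k}(G)$.

\subsection{Construction of the classes}

Let $V$ be a vector bundle on $G$. Choose a $C^\infty$ connection of type
$(1,0)$ on $V$. This means that in every holomorphic frame it is $d+\omega$,
with $\omega$ a matrix of $(1,0)$-forms. Then
$\Theta=\frac{\sqrt{-1}}{2\pi}\,\dbar\omega$ is a global $\dbar$-closed
$(1,1)$-form with values in $\End V$. Its Dolbeault class, the Atiyah class
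\cite{A}, does not depend on the connection. If $I$ is a
conjugation-invariant polynomial on matrices, then $I(\Theta)$ is
$\dbar$-closed, and its class is the value of $I$ on the diagonal matrix of
Chern roots of $V$.

Choose a local holomorphic frame of $Q$, and let $E_{ij}\in\End Q$ be the
matrix units. Define local $(1,1)$-forms with values in $\End V$ by
\[
\Theta_{ij}(\xi,\bar\eta)=\Theta(E_{ij}\circ\xi,\ \bar\eta),
\qquad \xi,\eta\in T_G=\Hom(S,Q).
\]
By a \emph{word} we mean a polynomial $w(z,u,v)$ in three noncommuting letters
that is linear in $u$ and linear in $v$. We set
\begin{equation}\label{def}
N_w(V)=\Big[\sum_{i,j=1}^r\tr w(\Theta,\Theta_{ij},\Theta_{ji})\Big]\in H .
\end{equation}
We extend $w\mapsto N_w(V)$ linearly to words with coefficients in $H$.

\subsection{The idea of the proofs}

When $V=\rho(Q)$, the form $\Theta_{ij}$ behaves like an eigenvector of
$\ad\Theta$ with eigenvalue $x_i-x_j$. By additivity, the classes $N_w(V)$ of
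an arbitrary $V$ are computed as if the same were true. There are $r(r-1)$
such differences, whereas in rank $d$ the operator $\ad\Theta$ has at most
$d(d-1)$ nonzero eigenvalues. This is the reason for Theorem \ref{low}. For
$\psi^p[Q]$, the computation makes $(p-k)x_i+kx_j$ behave like an eigenvalue
of $\Theta$, although the Chern roots are $px_1,\dots,px_r$. This is the
reason for Theorem \ref{adams}.

\subsection{Basic properties of $N_w$}

\begin{lemma}\label{additive}
The class $N_w(V)$ is well defined, and depends only on $[V]\in K(G)$, in an
additive way.
\end{lemma}

\begin{proof}
We may assume that $w$ is a monomial with $k$ letters. Regard $\Theta$ as a
$(0,1)$-form with values in $\Omega^1\otimes\End V$. Up to a sign depending on
$k$, the form in \eqref{def} is the image of the $(0,k)$-form
$\Theta^{\otimes k}$ under the following map
$(\Omega^1\otimes\End V)^{\otimes k}\to\Omega^k$. Act by
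$\sum E_{ij}\otimes E_{ji}$ on two of the factors $\Omega^1$, wedge the
factors $\Omega^1$, and take the trace of the product of the factors $\End V$.
The tensor $\sum E_{ij}\otimes E_{ji}$ is the flip of $Q\otimes Q$, whatever
the frame. So this is a global holomorphic bundle map. Hence the form is
global and $\dbar$-closed, and its class depends only on the class of
$\Theta$.

Given an exact sequence $0\to V'\to V\to V''\to0$, use a partition of unity to
choose a connection of type $(1,0)$ on $V$ that preserves $V'$. In holomorphic
frames adapted to $V'$, the matrices $\Theta$ and $\Theta_{ij}$ are block
triangular. Their diagonal blocks are the corresponding matrices for $V'$ and
$V''$. Taking traces gives $N_w(V)=N_w(V')+N_w(V'')$.
\end{proof}

If $V$ has rank $d\geq1$ and Chern roots $\gamma_1,\dots,\gamma_d$, define
polynomials in $H[t]$ by
\[
P_V(t)=\prod_a(t-\gamma_a),\qquad
D_V(t)=t\prod_{a\neq b}(t-\gamma_a+\gamma_b).
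\]

\begin{lemma}\label{CH}
For all $k\geq0$ and $l\geq1$, the class $N_w(V)$ vanishes for the words
\[
w=P_V(z)\,u\,v\qquad\text{and}\qquad
w=z^{l-1}\big[(\ad z)^kD_V(\ad z)(u),\ v\big].
\]
\end{lemma}

\begin{proof}
For a complex $d\times d$ matrix $A$, define $P_A$ and $D_A$ by the same
formulas, using the eigenvalues of $A$. Their coefficients are invariant
polynomials in $A$. The identities $P_A(A)=0$ and $D_A(\ad A)=0$ are clear for
diagonalizable $A$. By density they are polynomial identities in the entries
of $A$, so they hold over every commutative $\C$-algebra. Apply them to
$\Theta$ over the algebra of forms of even degree. We get $P_\Theta(\Theta)=0$
and $D_\Theta(\ad\Theta)(\Theta_{ij})=0$. The coefficients of $P_\Theta$ and
$D_\Theta$ are $\dbar$-closed forms representing those of $P_V$ and $D_V$. So
in both cases $N_w(V)$ is represented by the zero form.
\end{proof}

\section{Calculating $N_w(V)$ from the class of $V$}

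A virtual representation $\chi=\sum n_\rho\,\rho$ of $\GL_r$ defines a linear
form on the enveloping algebra of $\mathfrak{gl}_r$, which we also call
$\chi$:
\[
\chi(A_1\cdots A_k)=\sum n_\rho\tr\big(d\rho(A_1)\cdots d\rho(A_k)\big).
\]
Products inside $\chi(\ )$ are always taken in the enveloping algebra. Put
$x=\diag(x_1,\dots,x_r)$.

\begin{lemma}\label{formula}
If $[V]=\chi(Q)$, then $N_w(V)$ is the class of the symmetric polynomial
\[
\sum_{i,j=1}^r x_ix_j\ \chi\big(w(x,E_{ij},E_{ji})\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{additive} we may assume that $V=\rho(Q)$. Give $Q$ the Chern
connection of the metric it inherits as a quotient of $\C^n$. Its curvature is
given by the familiar formula
\[
\Theta^Q(\xi,\bar\eta)=\tfrac{\sqrt{-1}}{2\pi}\,\xi\circ\eta^* .
\]
Indeed, after a unitary change of coordinates, any point is the origin of the
chart in which the quotient map is $(Z\ \,1):\C^m\oplus\C^r\to\C^r$. There the
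metric is $(1+ZZ^*)^{-1}$ and $\omega=-dZ\,Z^*(1+ZZ^*)^{-1}$, so
$\dbar\omega=dZ\wedge dZ^*$ at $Z=0$.

It follows that $\Theta^Q_{ij}=E_{ij}\Theta^Q$. For the induced connection on
$\rho(Q)$ we therefore have $\Theta=d\rho(\Theta^Q)$ and
$\Theta_{ij}=d\rho(E_{ij}\Theta^Q)$. So the form in \eqref{def} is
$I(\Theta^Q)$, where
\[
I(A)=\sum_{i,j}\tr w\big(d\rho(A),\ d\rho(E_{ij}A),\ d\rho(E_{ji}A)\big).
\]
The polynomial $I$ is invariant under conjugation, because
$\sum E_{ij}\otimes E_{ji}$ is. Hence $N_w(V)$ is the class of $I(x)$.
Finally, the matrix products $E_{ij}x$ and $E_{ji}x$ equal $x_jE_{ij}$ and
$x_iE_{ji}$.
\end{proof}

\section{Proofs of Theorems \ref{low} and \ref{small}}

\subsection{A relation satisfied by the Chern character}

Let $V$ have rank $d\geq1$, and write $[V]=\chi(Q)$ by (B). The homogeneous
symmetric polynomial $F=\chi(x^l)/l!$ represents $\ch_l(V)$. Writing
$\partial_i=\partial/\partial x_i$, we have
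$\chi(x^{l-1}E_{ii})=(l-1)!\,\partial_iF$. Lift the coefficients of $D_V$ to
homogeneous symmetric polynomials, and call the result $D$. It is monic in
$t$, of degree $d(d-1)+1$.

Apply Lemma \ref{formula} to the second word of Lemma \ref{CH}. Since
$[x,E_{ij}]=(x_i-x_j)E_{ij}$ and $[E_{ij},E_{ji}]=E_{ii}-E_{jj}$, we obtain,
for every $k\geq0$,
\begin{equation}\label{rel}
\sum_{i\neq j}(x_i-x_j)^k\ x_ix_j\,D(x_i-x_j)\,(\partial_iF-\partial_jF)=0
\quad\text{in }H.
\end{equation}

\subsection{Proofs of Theorem \ref{low} and its corollary}

\begin{proof}[Proof of Theorem \ref{low}]
We may assume $1\leq d<r$. Then $\deg D\leq(r-1)(r-2)+1<r(r-1)$. For
$0\leq k<r(r-1)$, the left side of \eqref{rel} is a symmetric polynomial of
degree at most $2r(r-1)+l-1\leq m$. By (A), it is identically zero.

The $r(r-1)$ differences $x_i-x_j$ with $i\neq j$ are distinct elements of the
field $\C(x_1,\dots,x_r)$. Their Vandermonde matrix is thus invertible, and so
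\[
D(x_i-x_j)\,(\partial_iF-\partial_jF)=0\qquad\text{for all }i\neq j.
\]
As $\deg D<r(r-1)$, some difference is not a root of $D$. Hence
$\partial_iF=\partial_jF$ for one pair $i\neq j$, and by symmetry for all
pairs. Therefore $F$ is a multiple of $(x_1+\dots+x_r)^l$, and the multiple is
rational because the coefficients of $F$ are.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mor}]
For $r,l\geq2$ the polynomial $\sum x_i^l$ is not a multiple of
$(\sum x_i)^l$. Since $l\leq m$, (A) shows that
$\ch_l(Q)\notin\Q\,c_1(Q)^l$. Part (a) follows from Theorem \ref{low} applied
to $f^*Q'$. Part (b) follows from Theorem \ref{low} and the equality
$c_1(Q)^l=l!\,\ch_l(\det Q)$.
\end{proof}

\subsection{The case of $G(3,6)$}

\begin{proof}[Proof of Theorem \ref{small}]
Here $r=m=3$ and $d=l=2$. We have $D_V=t^3-\Delta t$, with
$\Delta=c_1(V)^2-4c_2(V)$. Write $F=a(\sum x_i)^2+b\sum x_i^2$, with
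$a,b\in\Q$. We must show that $b=0$. For $k=0$, relation \eqref{rel} says
\[
b\,(M_4-\Delta M_2)=0\ \text{ in }H,\qquad\text{where }\
M_e=\sum_{i<j}x_ix_j(x_i-x_j)^e .
\]
In three variables,
\begin{align*}
M_2&=s_{31}-3s_{22}+s_{211},\\
M_4&=s_{51}-5s_{42}+3s_{411}+10s_{33}-5s_{321}+10s_{222}.
\end{align*}
By (A) and Pieri's rule, the coordinates of $s_2M_2$, $s_{11}M_2$ and $M_4$ in
the basis $s_{33},s_{321},s_{222}$ of $\CH^6(G)$ are
\[
(1,-1,-3),\qquad(-3,-1,1),\qquad(10,-5,10).
\]
The linear form $(1,-2,1)$ kills the first two vectors and takes the value
$30$ on the third. Since $\Delta$ is a combination of $s_2$ and $s_{11}$, we
conclude that $M_4\neq\Delta M_2$ in $H$. Hence $b=0$.
\end{proof}

\section{Proof of Theorem \ref{adams}}

\subsection{A relation forced by the Adams operation}

Suppose that $[V]=\psi^p[Q]$. Then $V$ has rank $r$, and
$P_V(t)=p^rP(t/p)$, where $P(t)=\prod_a(t-x_a)$. Moreover $[V]=\chi(Q)$, where
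$\chi$ is the virtual representation with character $g\mapsto\tr(g^p)$.

Put $g=e^{tx}$. Then $\chi(e^{tx}E_{ij}E_{ji})$ is the coefficient of $ab$ in
$\tr\big((g\,e^{aE_{ij}}e^{bE_{ji}})^p\big)$. Each of $E_{ij}$ and $E_{ji}$
can come from any of the $p$ factors. Using the cyclic symmetry of the trace,
we find
\[
\chi(e^{tx}E_{ij}E_{ji})
=p\sum_{k=0}^{p-1}\tr(E_{ij}\,g^kE_{ji}\,g^{p-k})
=p\sum_{k=0}^{p-1}e^{t((p-k)x_i+kx_j)} .
\]
Comparing powers of $t$ shows that
$\chi(f(x)E_{ij}E_{ji})=p\sum_kf((p-k)x_i+kx_j)$ for every polynomial $f$.
Take $f=P_V$, and apply Lemma \ref{formula} to the first word of Lemma
\ref{CH}. The terms with $k=0$ vanish because $P(x_i)=0$, and we are left with
\begin{equation}\label{R}
R:=\sum_{\tau}\ \sum_{i,j=1}^r x_ix_j\,P\big((1-\tau)x_i+\tau x_j\big)=0
\quad\text{in }H,
\end{equation}
where $\tau$ runs over $\frac1p,\dots,\frac{p-1}p$. It remains to show that
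$R$ is in fact nonzero in $H$.

\subsection{The case $n\geq2r+1$}

The terms of $R$ with $i=j$ vanish, so $R$ has degree at most $r+1\leq m$ in
each variable. The monomial $x_1^{r+1}x_2$ arises only from
$\{i,j\}=\{1,2\}$, and its coefficient is
\[
-\sum_\tau\big(\tau(1-\tau)^{r-1}+(1-\tau)\tau^{r-1}\big)<0 .
\]
By (A), this contradicts \eqref{R}. The theorem is now proved in the range
treated in \cite{R}.

\subsection{The full range $n\geq r+2$}

Restricting to $G(r,r+2)\subset G(r,n)$, we may assume $m=2$. Let $y_1,y_2$ be
the Chern roots of $S$, and let $h_e$ denote the complete symmetric polynomial
of degree $e$. The identity $c(S)c(Q)=1$ gives
\[
P(t)=h_r(y_1,y_2,t)\ \text{ in }H[t],\qquad
\sum_ix_i^e=-(y_1^e+y_2^e)\ \text{ in }H\quad(e\geq1).
\]
Expand the inner sum of \eqref{R} in terms of the coefficients of $P$ and
products of two power sums. We see that it may be replaced by
$\sum_{i,j=1}^2y_iy_jP((1-\tau)y_i+\tau y_j)$. The terms with $i=j$ add up to
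$\sum y_i^2P(y_i)=-\sum x_i^2P(x_i)=0$. Using the symmetry
$\tau\leftrightarrow1-\tau$, we get $R=2y_1y_2U$ in $H$, where
\[
U=\sum_\tau h_r\big(y_1,\ y_2,\ (1-\tau)y_1+\tau y_2\big).
\]

Apply (A) to the dual Grassmannian. The symmetric polynomials of degree $r+2$
in $y_1,y_2$ that vanish in $H$ are spanned by $h_{r+2}(y_1,y_2)$ and
$s_{r+1,1}=y_1y_2h_r(y_1,y_2)$. The first is not divisible by $y_1y_2$. So
\eqref{R} forces a polynomial identity $U=c\,h_r(y_1,y_2)$, with $c$ a
constant. Evaluating at $(1,1)$ gives $c=(p-1)(r+2)/2$. Evaluating at $(0,1)$
gives, since $r\geq2$,
\[
c=\sum_\tau(1+\tau+\dots+\tau^r)<\sum_\tau(1+r\tau)=(p-1)(r+2)/2 .
\]
This contradiction completes the proof of Theorem \ref{adams}.\qed

\section{Remarks and problems}

1. The range in Theorem \ref{adams} cannot be enlarged. If $r=1$, then
$\psi^p[Q]=[Q^{\otimes p}]$. If $n=r+1$, then $G$ is a projective space, and
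$\psi^p[Q]$ is the class of the pullback of $Q$ under the map that raises the
coordinates to the $p$-th power.

\medskip

2. Benoist and Voisin \cite[Corollary 1.3]{BV} deduce from Hartshorne's
conjecture that, for large $r$ and $n-r$, the classes of smooth subvarieties
of codimension $2$ do not span $H^4(G(r,n),\Q)$. The first step of their proof
needs no conjecture. For $r,n-r\geq5$, it shows that such a subvariety is the
zero locus of a section of a bundle $V$ of rank $2$. Restriction to $G(3,6)$
is injective on $H^4$, so Theorem \ref{small} shows that $c_2(V)$ is a
multiple of $c_1(Q)^2$. The failure to span therefore holds unconditionally.
The same deduction can be made from Theorem 5 of \cite{R}.

\medskip

3. We have not tried to optimize the bound $n\geq2r^2+l$, and Theorem
\ref{small} shows that it can be lowered. What is the least $n$, in terms of
$r$ and $l$, from which Corollary \ref{mor}(b) holds?

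\end{document}
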